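\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,xspace}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\Prop}{\kw{Prop}}
\newcommand{\Set}{\kw{Set}}
\newcommand{\Type}{\kw{Type}}
\newcommand{\Nat}{\kw{nat}}
\newcommand{\True}{\kw{True}}
\newcommand{\False}{\kw{False}}
\newcommand{\rec}{\kw{rec}}
\newcommand{\cic}{\ensuremath{\mathsf{CIC}}\xspace}
\newcommand{\cicr}{\ensuremath{\mathsf{CIC}_{\mathsf r}}\xspace}
\newcommand{\Ext}{\ensuremath{\mathsf{Ext}}\xspace}
\newcommand{\AC}{\ensuremath{\mathsf{AC}}\xspace}
\newcommand{\coq}{\textsf{Coq}\xspace}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\PR}[1]{\llbracket #1\rrbracket}
\newcommand{\TR}[1]{\langle\!\langle #1\rangle\!\rangle}
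\newcommand{\inh}[1]{\lVert #1\rVert}

\title{Parametricity in $\Prop$ beyond Small Inductive Definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keller and Lasson proved an abstraction theorem with relations in $\Prop$ for
a refinement of the Calculus of Inductive Constructions (\cic), with large
elimination confined to small inductive definitions. They conjectured that the
relations of the other definitions have no set-theoretic interpretation. We
determine exactly which large eliminations keep all free theorems true in the
set-theoretic model. The resulting class is strictly larger than theirs, and
their conjecture holds precisely outside it. We then drop both the restriction
and the refinement on terms: assuming extensionality and choice, every closed
term of \cic satisfies its $\Prop$-valued free theorem, provided its type is
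\emph{positive}. Positive types include the second-order types of every rank
over every universe. Given extensionality and unique choice, this theorem is
equivalent to the axiom of choice. It extends neither to all types of
$F_\omega$ nor to all second-order dependent types.
\end{abstract}

\section{Introduction}

In the \coq (now \textsf{Rocq}) proof assistant, a relation between two types
$A$ and $A'$ is normally a term of type $A\to A'\to\Prop$. Relations in this
ordinary sense are the subject of Reynolds' theory of
parametricity~\cite{Reynolds}. Every type $T$ induces a relation $\PR T$, and
the \emph{abstraction theorem} asserts that every closed term $t:T$ satisfies
$\PR T\,t\,t$, its \emph{free theorem}~\cite{Wadler}.

Universes make this hard to achieve in the Calculus of Inductive Constructions
(\cic), on which \coq is based. The evidence that two types are related is
itself a relation, and a proposition has no room to store it. The usual
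solution is to let relations take their values in $\Type$~\cite{BJP}. Anand and
Morrisett~\cite{AM} keep $\Prop$ for the lowest universe and use $\Type$ above
it.

Keller and Lasson~\cite{KL} obtain relations in $\Prop$ at every level. They
work in a refined calculus \cicr, where the types of programs have their own
hierarchy of sorts $\Set_i$. Their main theorem allows \emph{large
elimination}, the computation of a type by case analysis, only over
\emph{small} inductive definitions, whose constructors store nothing but
programs and proofs. One can therefore neither project the carrier out of a
packed structure nor define a predicate by recursion on a syntax indexed by
types. They leave the reason for this limit open, and conjecture that the
relations of non-small definitions are proof-relevant and have no
interpretation as set-theoretic relations.

We extend their theorem in two directions, keeping their relations. First, we
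consider all types and ask which large eliminations may be allowed. The answer
is an exact condition, which we call \emph{thinness}. With large elimination
over thin definitions, the translation produces proofs in a sound extension of
\cic. With large elimination over any other definition, some free theorem is
false (Theorem~\ref{thm:thin}). Small definitions are thin, and so are some
familiar large ones, such as type representations. This settles the conjecture.

Second, we consider all terms of \cic, with no refinement and no restriction on
large elimination, and ask at which types their free theorems hold. We prove
them, from extensionality and choice, at all \emph{positive} types
(Theorem~\ref{thm:main}). This class contains the types of System~F of
arbitrary rank, with quantifiers over arbitrary universes, as well as many
dependent and higher-kinded types. Choice is not an artefact of the proof: the
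free theorem of a simple program on packed structures implies the axiom of
relational choice (Theorem~\ref{thm:choice}). Positivity imposes two conditions
on the kinds of bound variables, and neither can be dropped
(Theorem~\ref{thm:false}).

Section~\ref{sec:calc} presents the calculi, their translations and the
set-theoretic model. Sections~\ref{sec:thin} and~\ref{sec:full} prove the two
abstraction theorems. Section~\ref{sec:ex} studies particular free theorems,
which show the limits of the second one. We compare with earlier work in
Section~\ref{sec:rel}.

\section{The calculi and their translations}\label{sec:calc}

\subsection{Sorts and axioms}

The sorts of \cic are the impredicative $\Prop$ and the predicative $\Type_i$
for $i\ge0$. We have $\Prop:\Type_1$ and $\Type_i:\Type_{i+1}$, and subtyping
$\Prop<:\Type_0<:\Type_1<:\cdots$ is extended to the codomains of products.

The sorts of \cicr~\cite{KL} are $\Prop$ and two separate cumulative
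hierarchies, $\Set_i$ for $i\ge0$ and $\Type_i$ for $i\ge1$. We have
$\Prop:\Type_1$, $\Set_i:\Type_{i+1}$ and $\Type_i:\Type_{i+1}$. A product has
the sort of its codomain. If this sort has level $i$, the domain must be a
proposition or have level at most $i$. Replacing $\Set_i$ by $\Type_i$
preserves typing~\cite[Lemma~1]{KL}. We apply this replacement silently, and
always read free theorems after it. Conversion is the typed $\beta\iota$
equality judgment, as in~\cite{LW}.

We write $\inh A$ for the proposition $\forall W:\Prop.\,(A\to W)\to W$, which
says that $A$ is inhabited. A type is a \emph{subsingleton} if its elements are
all equal. We denote by \Ext the extensionality axioms for dependent functions
and for propositions. They imply proof irrelevance, and in particular the
uniqueness of equality proofs. The axiom of choice \AC is the following scheme,
for all $i$:
\[
\forall(B:\Type_i)(C:B\to\Type_i).\;
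(\forall b.\,\inh{C\,b})\to\inh{\forall b.\,C\,b}.
\]

\subsection{Inductive types}

An inductive definition declares a family $I:\forall\vec x\,\vec y.\,s$, with
parameters $\vec x$ and indices $\vec y$, and constructors
\[
c:\forall\vec x.\,\forall\Delta.\,\forall(u_1:U_1)\dots(u_m:U_m).\;
I\,\vec x\,\vec D,
\qquad U_l=\forall\Delta_l.\;I\,\vec x\,\vec D_l .
\]
Here $\Delta$ and the $\Delta_l$ are telescopes, that is, lists of
declarations. Neither $I$ nor the recursive arguments $u_l$ occur in
$\Delta,\Delta_l,\vec D,\vec D_l$. We write $\vec z$ for all the arguments of
$c$ other than the parameters, and $\vec w$ for the variables of $\Delta_l$.
The type $\forall\vec z.\,I\,\vec x\,\vec D$ must have sort $s$. In \cicr, this
sort is $\Prop$ or $\Set_i$.

We present elimination by recursors, as in~\cite{BJP,TS}, where~\cite{KL} uses
case analysis and guarded fixpoints; see~\cite{Gimenez} for the relation
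between the two. Given parameters $\vec Q$, a motive
$P:\forall\vec y.\,I\,\vec Q\,\vec y\to r$ and one branch $F_c$ per
constructor, the recursor $\rho=\rec_I(\vec Q,P,\vec F)$ has type
$\forall\vec y\,a.\,P\,\vec y\,a$. Its $\iota$-rule is
\[
\rho\,\vec D\,(c\,\vec Q\,\vec z)\equiv F_c\,\vec z\,H_1\cdots H_m,
\qquad H_l=\lambda\vec w.\,\rho\,\vec D_l\,(u_l\,\vec w).
\]
If $s=\Prop$, then $r$ must be $\Prop$, unless $I$ is a \emph{singleton}: it
has at most one constructor, all of whose arguments $\vec z$ are proofs. This
is the only restriction in \cic.

In \cicr, we call an elimination \emph{large} if $s$ is some $\Set_i$ and $r$
is some $\Type_j$. A constructor argument is \emph{large} if its type has sort
$\Type_j$, and a definition is \emph{small} if it has no large argument. Given
a finite list of inductive definitions and a set $\E$ of those of sort $\Set$,
we write $\cicr(\E)$ for the calculus in which large elimination is allowed
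exactly over $\E$. The main theorem of~\cite{KL} concerns the case where all
members of $\E$ are small.

\subsection{Two parametricity translations}

We write $M'$ for $M$ with all its variables primed. We abbreviate the sequence
$M\,M'\,\PR M$ by $\widetilde M$, and likewise for lists of terms.

\begin{dfn}[Relations in $\Prop$~\cite{KL}]
Let $\widehat{\Prop}=\widehat{\Set_i}=\Prop$ and $\widehat{\Type_i}=\Type_i$.
The terms of \cicr are translated by
\begin{align*}
\PR s&=\lambda(x\,x':s).\,x\to x'\to\hat s,
\qquad \PR x=x_R,\qquad \PR{M\,N}=\PR M\,\widetilde N,\\
\PR{\lambda x:A.M}&=\lambda(x:A)(x':A')(x_R:\PR A\,x\,x').\,\PR M,\\
\PR{\forall x:A.B}&=\lambda f\,f'.\,\forall(x:A)(x':A')(x_R:\PR A\,x\,x').\,
\PR B\,(f\,x)\,(f'\,x').
\end{align*}
The context $\PR\Gamma$ declares $x$, $x'$ and $x_R:\PR A\,x\,x'$ for each
$x:A$ in $\Gamma$. An inductive definition $I:A$ with constructors $c:C$ yields
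an inductive definition $\PR I:\PR A\,I\,I$ with constructors
$\PR c:\PR C\,c\,c$. The recursor $\rho$ is translated to
$\rec_{\PR I}(\widetilde Q,\Theta,\vec F^*)$, where
\begin{align*}
\Theta&=\lambda\widetilde y\,\widetilde a.\,
\PR P\,\widetilde y\,\widetilde a\,(\rho\,\vec y\,a)\,(\rho'\,\vec y\,'\,a'),\\
F^*_c&=\lambda\widetilde z\,h_1\dots h_m.\,
\PR{F_c}\,\widetilde z\,H_1\,H_1'\,h_1\cdots H_m\,H_m'\,h_m .
\end{align*}
\end{dfn}

\begin{dfn}[Relations in $\Type$~\cite{BJP}]
The translation $\TR\cdot$ of the terms of \cic is given by the same clauses,
with $\hat s=s$ for every sort and with variables $x_S$ in place of $x_R$.
\end{dfn}

If $I$ has sort $\Set$, then $\PR I$ is an inductive proposition. We write
$\cic[\E]$ for \cic extended with the elimination of $\PR I$ into every sort,
together with its $\iota$-rule, for each $I\in\E$. Thus $\cic[\emptyset]$ is
\cic. The next lemma is essentially that of~\cite{BJP,KL}.

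\begin{lem}\label{lem:typing}
Both translations commute with substitution and preserve conversion. Moreover:
\begin{enumerate}
\item if $\Gamma\vdash M:A$ in $\cicr(\E)$, then
$\PR\Gamma\vdash\PR M:\PR A\,M\,M'$ in $\cic[\E]$;
\item if $\Gamma\vdash M:A$ in \cic, then
$\TR\Gamma\vdash\TR M:\TR A\,M\,M'$ in \cic.
\end{enumerate}
\end{lem}

\begin{proof}
The identity $\PR{M[N/x]}=\PR M[N/x,N'/x',\PR N/x_R]$ and its analogue follow
by induction on $M$. The rest is a simultaneous induction on typing and
conversion. The rules without inductive types are treated as
in~\cite[Lemma~2 and Theorem~1]{KL} and~\cite{BJP}. Subtyping is preserved
because $s\mapsto\hat s$ is monotone. The translated constructors have the
required shape, since
$\PR{U_l}\,u\,u'\equiv\forall\widetilde w.\,
\PR I\,\widetilde x\,\widetilde D_l\,(u\,\vec w)\,(u'\,\vec w\,')$.

For the recursor, the type of $h_l$ is convertible to
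$\PR{\forall\vec w.\,P\,\vec D_l\,(u_l\,\vec w)}\,H_l\,H_l'$. So the body of
$F_c^*$ is well typed, and the $\iota$-rules of $\rho$ and $\rho'$ convert its
type to the required instance of $\Theta$. The translation of the $\iota$-rule
of $I$ follows from the $\iota$-rule of $\PR I$ by $\beta$-conversion. The same
holds for $\TR\cdot$.

It remains to see that the new elimination, from $\hat s$ to $\hat r$, is
allowed. This is clear if $\hat r=\Prop$ or $\hat s\ne\Prop$. Otherwise, either
$I$ is a singleton, and then so is its translation, or we are in case~1 with
$I\in\E$.
\end{proof}

The first item has no content until we know that $\cic[\E]$ is sound, and we
shall see that it need not be.

\subsection{The set-theoretic model}

Semantic arguments take place in ZFC with countably many inaccessible
cardinals. We use the model of Lee and Werner~\cite{LW}, which Timany and
Sozeau~\cite{TS} develop for recursors. It interprets the $\Type_i$ by an
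increasing sequence of universes, and $\Prop$ by $\{\emptyset,\{\bullet\}\}$.
Products are sets of dependent functions, encoded in such a way that every
proof denotes $\bullet$. An inductive family in $\Type_i$ is the least family
closed under its constructors, which are injective and have disjoint images.
Typing is interpreted by membership and conversion by equality.

These constructions omit inductive propositions, which we now add. Let $J$ be
one, and fix the values of its parameters. An \emph{instance} is a constructor
together with values for $\Delta$. Its \emph{conclusion} is the value of
$\vec D$, and its \emph{premises} are the values of the $\vec D_l$ for all
$\vec w$. Let $\J$ be the least set of tuples of indices closed under the
instances. An instance is \emph{valid} if its premises belong to $\J$. Valid
instances thus correspond to well-typed values of all the arguments $\vec z$.
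Following Aczel~\cite{Aczel}, we call $J$ \emph{deterministic} if, for all
parameters, distinct valid instances have distinct conclusions.

\begin{lem}\label{lem:model}
The model extends to every inductive proposition with its elimination into
$\Prop$, and to every deterministic one with its elimination into all sorts.
In particular it interprets $\cic+\Ext+\AC$.
\end{lem}

\begin{proof}
Soundness is proved by induction on derivations, so it suffices to validate the
new rules. Let $J$ be true exactly on $\J$, and let its constructors denote
$\bullet$. The type of a recursor into $\Prop$ is true by minimality of $\J$,
and both sides of its $\iota$-rule denote $\bullet$.

Suppose that $J$ is deterministic. For each ordinal $\xi$, let $\J_\xi$ be the
set of conclusions of the instances whose premises lie in
$\bigcup_{\eta<\xi}\J_\eta$. The rank of $j\in\J$ is the least $\xi$ with
$j\in\J_\xi$. The unique valid instance with conclusion $j$ has premises of
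smaller rank. The $\iota$-rule for this instance therefore defines the value of
the recursor at $(j,\bullet)$ by recursion on the rank, and this value belongs
to the motive by the typing of the branch. Every valid instance is used in this
definition, so the $\iota$-rule always holds.

A singleton has at most one instance, and is therefore deterministic. The
axioms \Ext hold by construction, and \AC holds by choice in the metatheory.
\end{proof}

From now on, \emph{true} means true in this model.

\section{Large elimination over thin definitions}\label{sec:thin}

\subsection{Two large definitions}

Keller and Lasson illustrate their restriction with the definition
\[
\kw{box}_i:\Set_{i+1},\qquad\kw{close}:\Set_i\to\kw{box}_i .
\]
Any relation between $A$ and $A'$ proves
$\PR{\kw{box}_i}\,(\kw{close}\,A)\,(\kw{close}\,A')$, and the translation of a
large elimination would have to recover the one that was used. Compare this
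with the type representations of generic programming~\cite{VW}:
\[
\kw{rep}:\Set_0\to\Set_1,\qquad\kw{rnat}:\kw{rep}\,\Nat,\qquad
\kw{rarr}:\forall A\,B.\,\kw{rep}\,A\to\kw{rep}\,B\to\kw{rep}\,(A\to B).
\]
This definition is not small either. Large elimination over it is useful, for
instance to define extensional equality, of type
$\forall A.\,\kw{rep}\,A\to A\to A\to\Prop$. But here no information is lost:
the relations on $A$ and $B$ are determined by the two recursive arguments.
This suggests the following definition.

\begin{dfn}[Thin inductive definitions]
A definition $I$ of sort $\Set$ is \emph{thin} if $\PR I$ is deterministic.
\end{dfn}

The indices of $\PR I$ include $c\,\vec x\,\vec z$ and
$c\,\vec x\,'\,\vec z\,'$, which determine $c$, $\vec z$ and $\vec z\,'$. So
thinness says that, for each constructor and all values of $\widetilde x$,
$\vec z$ and $\vec z\,'$, the value of $\PR{\vec D}$ determines that of
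$\vec z_R$.

The declaration of $I$ may use large elimination over earlier members of $\E$.
If these are thin, Lemma~\ref{lem:model} interprets the declaration of $\PR I$.
The members of $\E$ can therefore be examined in order: either all of them are
thin, or there is a first one that is not.

\begin{lem}\label{lem:criteria}
Each of the following conditions implies that $I$ is thin:
\begin{enumerate}
\item every large argument of every constructor is one of the indices $\vec D$
of its conclusion;
\item every large argument of every constructor is one of the indices
$\vec D_l$ of a recursive argument whose telescope $\Delta_l$ is empty.
\end{enumerate}
\end{lem}

\begin{proof}
If an argument $z$ is not large, then $z_R$ is a proof and denotes $\bullet$.
Under the first condition, the other components of $\vec z_R$ occur among the
$\PR{\vec D}$, and we are done.

Under the second, fix the parameters and let $\J$ be the set of tuples that
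interprets $\PR I$. Call $j=(\widetilde y,a,a')\in\J$ \emph{isolated} if no
other element of $\J$ has the same $\vec y,\vec y\,',a,a'$. Consider two valid
instances whose conclusions agree on these four components, and suppose that
the premises of the first are isolated. The two instances share $c$, $\vec z$
and $\vec z\,'$. Let $z$ be a large argument, occurring as an index of $u_l$.
The two premises attached to $u_l$ agree on $\vec D_l,\vec D'_l,u_l,u'_l$.
Hence they are equal, and the instances agree on $z_R$. So the instances are
equal. By induction on $\J$, this shows that every tuple is isolated. The
argument then applies to any two valid instances with the same conclusion.
\end{proof}

Small definitions satisfy both conditions vacuously, and $\kw{rep}$ satisfies
the second. The definition $\kw{box}_i$ is not thin, since there are two
relations on a one-element set.

\subsection{The abstraction theorem and its converse}

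\begin{thm}[Abstraction with thin definitions]\label{thm:thin}
\leavevmode
\begin{enumerate}
\item Suppose that every member of $\E$ is thin. Then the set-theoretic model
interprets $\cic[\E]$. For every closed term $t:T$ of $\cicr(\E)$, the type
$\PR T\,t\,t$ is inhabited by $\PR t$, both in $\cic[\E]$ and in the model.
\item Otherwise, let $I$ be the first member of $\E$ that is not thin, and let
$\E_0$ consist of the earlier ones. There is a closed proposition $T$ of
$\cicr(\E_0)$ that is provable in $\cicr(\E)$ and such that $\PR T$ denotes the
empty relation.
\end{enumerate}
\end{thm}

\begin{proof}
For the first item, apply Lemma~\ref{lem:model} to the definitions in order,
and then Lemma~\ref{lem:typing}.

For the second, there are a constructor $c$, values of $\widetilde x$, $\vec z$
and $\vec z\,'$, and two values $\zeta_1\ne\zeta_2$ of $\vec z_R$ that give the
same value to $\PR{\vec D}$. Let $T$ say that every predicate on the arguments
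of $c$ factors through $c$:
\begin{align*}
T={}&\forall\vec x\,(b:\forall\vec z.\,\Prop)\,(W:\Prop).\;K\to W,\\
K={}&\forall(g:\forall\vec y.\,I\,\vec x\,\vec y\to\Prop).\\
&\quad\big(\forall\vec z.\,b\,\vec z\to g\,\vec D\,(c\,\vec x\,\vec z)\big)\to
\big(\forall\vec z.\,g\,\vec D\,(c\,\vec x\,\vec z)\to b\,\vec z\big)\to W .
\end{align*}
To prove $T$, define $g$ by large elimination, with value $b\,\vec z$ on $c$
and $\True$ on the other constructors. Both implications are then identities.

Suppose that $\PR T\,\bullet\,\bullet$ is true. Instantiate $\widetilde x$ with
the values above, and $b$, $b'$, $W$, $W'$ with the constant truth. Let $W_R$
be empty, and let $b_R\,\widetilde z\,\bullet\,\bullet$ hold exactly when
$\vec z_R=\zeta_1$. The propositions $K$ and $K'$ are true. We show that
$\PR K\,\bullet\,\bullet$ is true, which contradicts the emptiness of $W_R$.

So let $g,g',g_R$ be given, with related proofs of the two implications. We
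must derive a contradiction. The first implication, applied at
$(\vec z,\vec z\,',\zeta_1)$, shows that the relation
\[
g_R\,\widetilde D\,(c\,\vec x\,\vec z)\,(c\,\vec x\,'\,\vec z\,')\,
(\PR c\,\widetilde x\,\widetilde z)
\]
holds of $(\bullet,\bullet)$. This relation is the same at $\zeta_2$, because
$\PR{\vec D}$ has the same value and the last argument is a proof. The second
implication, applied at $(\vec z,\vec z\,',\zeta_2)$, now gives
$\zeta_2=\zeta_1$.
\end{proof}

The conjecture of~\cite{KL} thus holds for $\kw{box}_i$ and for every other
definition that is not thin. It fails for $\kw{rep}$, whose relation is an
ordinary set-theoretic relation and supports large elimination.

\section{Large elimination without restriction}\label{sec:full}

\subsection{Why relations in $\Type$ do not suffice}

Let $T$ be a closed type of $\cicr(\emptyset)$, so that $\PR T$ is a term of
\cic. Let $t$ be \emph{any} closed term of \cic of type $T$.
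Lemma~\ref{lem:typing} provides an inhabitant of $\TR T\,t\,t$. If $T$ is
$\forall\alpha:\Set_i.\,\alpha\to\alpha$, we obtain $\PR T\,t\,t$ by
instantiation, since a relation in $\Prop$ is also a relation in $\Type_i$.

This argument breaks down for a type such as $(\forall\alpha:\Set_i.\,A)\to B$.
We are given two functions that preserve relations in $\Prop$, whereas $\TR t$
expects functions that preserve relations in $\Type_i$, and it may compute with
the evidence. We need to pass between the two translations in both directions.
Positive types will allow us to go from $\TR\cdot$ to $\PR\cdot$, and negative
types to go back.

\subsection{Positive and negative types}

All types in this subsection belong to $\cicr(\emptyset)$ and are taken up to
conversion. A \emph{basic type} is a term of type $\Prop$ or $\Set_i$. A
\emph{kind} is a term $\forall(y_1:A_1)\dots(y_n:A_n).\,s$, where $s$ is
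$\Prop$ or $\Set_i$ and each \emph{domain} $A_k$ is a basic type or one of the
sorts $\Prop$, $\Set_j$. A \emph{type variable} $X$ is a variable whose type is
a kind. Some type variables of the context are marked as \emph{rigid}. These
will be the variables for which we are free to choose $X_S$. Whenever we
consider $I\,\vec Q\,\vec M$, the parameters $\vec Q$ are substituted in the
declaration of $I$.

\begin{dfn}[Flat types]
The \emph{flat} basic types are generated by the following rules:
\begin{enumerate}
\item every proposition is flat;
\item $X\,\vec M$ is flat if $X$ is rigid;
\item $\forall x:A.B$ is flat if $B$ is flat, with $x$ not marked as rigid;
\item $I\,\vec Q\,\vec M$ is flat if the types of all non-recursive constructor
arguments are flat.
\end{enumerate}
\end{dfn}

\begin{dfn}[Polarities]\label{def:pol}
The following rules assign polarities $\varepsilon\in\{+,-\}$ to kinds,
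telescopes and basic types. An expression may have both polarities.
\begin{enumerate}
\item Every kind is negative. A kind is positive if all its domains are flat
basic types.
\item A telescope has polarity $\varepsilon$ if each of its types has, in the
context extended by the preceding declarations. The type variables it declares
are marked as rigid exactly when $\varepsilon=-$.
\item A basic type $X\,\vec M$ has both polarities if each $M_k$ whose domain
is a sort has both.
\item A basic type $\forall\Delta.B$ has polarity $\varepsilon$ if $\Delta$ has
polarity $-\varepsilon$ and $B$ has polarity $\varepsilon$.
\item A basic type $I\,\vec Q\,\vec M$ has polarity $\varepsilon$ if, for each
constructor, $\Delta$ has polarity $\varepsilon$ and every $\Delta_l$ has
polarity $-\varepsilon$. The types of the indices must be basic, and they must
be flat when $\varepsilon=-$.
\end{enumerate}
\end{dfn}

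These rules put no condition on the programs and proofs that occur in a type.

\begin{exm}\label{ex:pos}
Call \emph{second-order} the types built from variables by arrows and by
quantification over the sorts $\Prop$ and $\Set_i$. They have both polarities,
whatever their rank and their universe levels, because a sort is a kind without
domains. This remains so if we add inductive types without indices whose
constructors have second-order types. These include numbers, lists, infinitely
branching trees and existential types, which are in general not thin.

Dependent types such as vectors are covered because $\Nat$ is flat. The
telescope that declares a carrier $\alpha:\Set_i$, group operations and their
equations is negative, because $\alpha$ is rigid and hence flat. Finally, the
type of monad-generic programs is positive:
\[
\forall M:\Set_i\to\Set_i.\,(\forall\alpha.\,\alpha\to M\alpha)\to
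(\forall\alpha\,\beta.\,M\alpha\to(\alpha\to M\beta)\to M\beta)\to M\,\Nat .
\]
\end{exm}

\subsection{Comparing the two translations}

\begin{lem}\label{lem:flat}
Let $A$ be flat in $\Gamma$. Work in $\cic+\Ext$ in the context $\TR\Gamma$,
and assume that the values of $X_S$ are subsingletons for each rigid $X$. Then
$\TR A\,a\,a'$ is a subsingleton for all $a$ and $a'$.
\end{lem}

\begin{proof}
We argue by induction on the derivation of flatness. The first three rules
follow from proof irrelevance, the assumption, and function extensionality,
respectively.

For the fourth we may suppose that $I$ is not a proposition. Let $p$ and $q$
inhabit $\TR I$ at the same indices. We use induction on $p$ and case analysis
on $q$, keeping the equations between their indices. The constructors of $I$
are disjoint and injective, and equality proofs are unique. Hence $p$ and $q$
are built by the same constructor $\TR c$, from the same $\vec z$ and
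$\vec z\,'$. Their non-recursive arguments $z_S$ are equal, from left to right,
by the outer induction hypothesis. Their recursive arguments $u_S$ are
pointwise equal by the inner one, and so are equal by extensionality. Thus
$p=q$.
\end{proof}

For $R:A\to A'\to\Prop$ and $S:A\to A'\to s$, where $s$ is any sort, we write
\[
R\approx S\quad\text{for}\quad
\forall a\,a'.\;R\,a\,a'\leftrightarrow\inh{S\,a\,a'} .
\]
Let $X$ have kind $\forall\vec y.\,s$. Given $\vec y$ and $\vec y\,'$, we write
$X_R[\vec y_R]$ and $X_S[\vec y_S]$ for the two relations between $X\,\vec y$
and $X'\,\vec y\,'$ obtained by applying $X_R$ and $X_S$. The tuples $\vec y_R$
and $\vec y_S$ \emph{match} if $y_R\approx y_S$ for each component $y$ whose
domain is a sort.

Let $\Gamma^\sharp$ be the context that declares $x,x',x_R,x_S$ for each
variable $x$ of $\Gamma$, and makes the following hypotheses on each type
variable $X$:
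\begin{itemize}
\item[(M)] $X_R[\vec y_R]\approx X_S[\vec y_S]$ whenever $\vec y_R$ and
$\vec y_S$ match;
\item[(R)] if $X$ is rigid, the values of $X_S$ are subsingletons.
\end{itemize}

\begin{lem}[Transfer]\label{lem:transfer}
The following statements are provable in $\cic+\Ext+\AC$, in the context
$\Gamma^\sharp$.
\begin{enumerate}
\item If $A$ is a positive basic type, then $\TR A\,a\,a'\to\PR A\,a\,a'$.
\item If $A$ is a negative basic type, then
$\PR A\,a\,a'\to\inh{\TR A\,a\,a'}$.
\item If $\Delta$ is a positive telescope with variables $\vec v$, then for all
$\vec v,\vec v\,',\vec v_S$ there exists $\vec v_R$ such that the hypotheses of
$(\Gamma,\Delta)^\sharp$ hold.
\item If $\Delta$ is a negative telescope with variables $\vec v$, then for all
$\vec v,\vec v\,',\vec v_R$ there exists $\vec v_S$ such that the hypotheses of
$(\Gamma,\Delta)^\sharp$ hold.
\end{enumerate}
\end{lem}

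\begin{proof}
We use simultaneous induction on the rules of Definition~\ref{def:pol},
treating a kind as a telescope of length one. Existence is meant in $\Prop$.
Every goal is a proposition, so we may always open an existential statement or
a hypothesis of the form $\inh C$.

\emph{Negative kinds.} Given $X_R$, define
\[
X_S[\vec y_S]\,a\,a'\;=\;\forall\vec y_R.\,
(\vec y_R\text{ and }\vec y_S\text{ match})\to X_R[\vec y_R]\,a\,a' .
\]
This is a proposition. So it has the required sort by cumulativity, and (R)
holds. Two tuples $\vec y_R$ that match the same $\vec y_S$ are equal, from
left to right. Indeed, at a basic domain their components are proofs of the
same proposition, and at a sort they are pointwise equivalent relations. Hence,
for matching tuples, $X_S[\vec y_S]\,a\,a'$ is equivalent to
$X_R[\vec y_R]\,a\,a'$. This gives (M).

\emph{Positive kinds.} Given $X_S$, define
\[
X_R[\vec y_R]\,a\,a'\;=\;\forall\vec y_S.\,\inh{X_S[\vec y_S]\,a\,a'} .
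\]
The domains are flat, so any two tuples $\vec y_S$ are equal by
Lemma~\ref{lem:flat}. This gives (M), and $X$ is not rigid.

\emph{Telescopes.} Treat the declarations from left to right. Use the two
preceding cases for a kind, and statement~1 or~2 for a basic type.

\emph{Variables.} The two translations of $X\,\vec M$ are $X_R[\PR{\vec M}]$
and $X_S[\TR{\vec M}]$. If the domain of $M_k$ is a sort, statements~1 and~2
for $M_k$ give $\PR{M_k}\approx\TR{M_k}$. So the tuples match, and (M) proves
both statements.

\emph{Products.} Let $A=\forall\Delta.B$ be positive, and let
$f_S:\TR A\,f\,f'$. Given $\vec v,\vec v\,',\vec v_R$, statement~4 provides
$\vec v_S$. Applying $f_S$ gives an element of
$\TR B\,(f\,\vec v)\,(f'\,\vec v\,')$, and statement~1 for $B$ concludes.

Let $A$ be negative, and let $f_R:\PR A\,f\,f'$. Given
$\vec v,\vec v\,',\vec v_S$, statement~3 provides $\vec v_R$. Applying $f_R$
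and then statement~2 for $B$, we obtain
\[
\forall\vec v\,\vec v\,'\,\vec v_S.\;
\inh{\TR B\,(f\,\vec v)\,(f'\,\vec v\,')} .
\]
One use of \AC for each quantifier turns this into $\inh{\TR A\,f\,f'}$.

\emph{Inductive types.} Write $I_R[\vec y_R]$ and $I_S[\vec y_S]$ for $\PR I$
and $\TR I$, applied to the respective translations of $\vec Q$ and to indices.
In the positive case we prove
\[
I_S[\vec y_S]\,a\,a'\to\forall\vec y_R.\;I_R[\vec y_R]\,a\,a'
\]
for all indices, by induction on the premise. Suppose that it is built by
$\TR c$. Statement~3 for $\Delta$ provides the non-recursive arguments of
$\PR c$. For its $l$-th recursive argument, let $\vec w,\vec w\,',\vec w_R$ be
given. Statement~4 for $\Delta_l$ provides $\vec w_S$, and the inner induction
hypothesis at $\vec w_S$ gives
$I_R[\PR{\vec D_l}]\,(u_l\,\vec w)\,(u_l'\,\vec w\,')$. Now $\PR c$ proves
$I_R[\PR{\vec D}]\,a\,a'$. The types of the indices are basic, so every
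$\vec y_R$ equals $\PR{\vec D}$ by proof irrelevance.

In the negative case we prove
\[
I_R[\vec y_R]\,a\,a'\to\forall\vec y_S.\;\inh{I_S[\vec y_S]\,a\,a'}
\]
by induction on the premise, which is an elimination into $\Prop$. Suppose that
it is built by $\PR c$. Statement~4 for $\Delta$ provides the non-recursive
arguments of $\TR c$. Given $\vec w,\vec w\,',\vec w_S$, statement~3 for
$\Delta_l$ provides $\vec w_R$, and the inner induction hypothesis gives
$\inh{I_S[\TR{\vec D_l}]\,(u_l\,\vec w)\,(u_l'\,\vec w\,')}$. By \AC, the type
of the $l$-th recursive argument of $\TR c$ is inhabited. So
$I_S[\TR{\vec D}]\,a\,a'$ is inhabited. The types of the indices are flat, so
every $\vec y_S$ equals $\TR{\vec D}$ by Lemma~\ref{lem:flat}.

In both cases we finish by taking $\vec y_R=\PR{\vec M}$ and
$\vec y_S=\TR{\vec M}$.
\end{proof}

\begin{thm}[Abstraction with unrestricted large elimination]\label{thm:main}
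Let $T$ be a closed positive basic type, and let $t$ be any closed term of \cic
of type $T$. Then $\PR T\,t\,t$ is provable in $\cic+\Ext+\AC$. If $T$ is
second-order, it is provable in $\cic+\AC$.
\end{thm}

\begin{proof}
Apply statement~1 of Lemma~\ref{lem:transfer}, in the empty context, to the
term $\TR t$ of Lemma~\ref{lem:typing}. If $T$ is second-order, its kinds have
no domains and it contains no inductive type. Flatness is then never used, so
(R) can be omitted, and no use of \Ext remains.
\end{proof}

\section{Examples of true and false free theorems}\label{sec:ex}

\subsection{Representation independence}

A common use of parametricity is to show that two implementations cannot be
told apart. Theorem~\ref{thm:main} shows that ordinary relations suffice for
this, even if the implementations are polymorphic over high universes and the
client uses all of \cic.

\begin{cor}
Let $A$ be a closed negative basic type, and let $C:A\to\Nat$ be a closed term
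of \cic. Then $\cic+\Ext+\AC$ proves
$\forall a\,a'.\,\PR A\,a\,a'\to C\,a=C\,a'$.
\end{cor}

\begin{proof}
The type $A\to\Nat$ is positive, and $\PR\Nat$ is equivalent to equality.
\end{proof}

\subsection{A free theorem that implies choice}

Fix $i\ge1$. For parameters $\beta,\gamma:\Set_i$, consider the inductive types
$\kw{pack}\,\gamma$ and $\kw{fam}\,\beta\,\gamma$ of sort $\Set_{i+1}$, with
one constructor each:
\begin{align*}
\kw{mk}&:\forall X:\Set_i.\;(X\to X\to\gamma)\to((X\to\gamma)\to\gamma)
\to\kw{pack}\,\gamma,\\
\kw{mkf}&:\forall X:\beta\to\Set_i.\;(\forall b.\,X\,b\to X\,b\to\gamma)\to
(\forall b.\,(X\,b\to\gamma)\to\gamma)\to\kw{fam}\,\beta\,\gamma .
\end{align*}
In \cic both have projections $\pi_1,\pi_2,\pi_3$. The following program turns
a family of structures into a structure on a family:
\begin{align*}
\kw{zip}_i&:\forall\beta\,\gamma:\Set_i.\;
(\beta\to\kw{pack}\,\gamma)\to\kw{fam}\,\beta\,\gamma,\\
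\kw{zip}_i\,\beta\,\gamma\,p&=\kw{mkf}\,(\lambda b.\,\pi_1(p\,b))\,
(\lambda b.\,\pi_2(p\,b))\,(\lambda b.\,\pi_3(p\,b)).
\end{align*}
Its type is positive. The only kind with a domain is $\beta\to\Set_i$, and
$\beta$ is rigid.

\begin{thm}\label{thm:choice}
In \cic without axioms, the free theorem of $\kw{zip}_i$ implies relational
choice: for all $A,B:\Type_i$ and $P:B\to A\to\Prop$ such that
$\forall b.\,\exists a.\,P\,b\,a$, there exists a relation $Q$ contained in $P$
such that $\forall b.\,\exists!a.\,Q\,b\,a$.
\end{thm}

\begin{proof}
Take $\beta=\beta'=B$, related by equality. Take $\gamma=\gamma'=\Prop$, with
$\gamma_R\,V\,V'=V'$. Let $p=p'=\lambda b.\,\kw{mk}\,A\,e_b\,n$, where
\[
e_b\,a_1\,a_2=(a_1=a_2\wedge P\,b\,a_1),\qquad n\,q=\exists a.\,q\,a .
\]
Consider a relation $X_R$ on $A$, with image
$Z=\lambda a'.\,\exists a.\,X_R\,a\,a'$. It relates $e_b$ to itself exactly
when $Z$ has at most one element and is contained in $P\,b$. It relates $n$ to
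itself exactly when every predicate containing $Z$ is inhabited, that is, when
$Z$ is inhabited. So it respects both operations exactly when $Z$ is a
singleton contained in $P\,b$.

For each $b$ such a relation exists: from $P\,b\,a_0$ we get
$\lambda a\,a'.\,a'=a_0$. Since $\PR{\kw{pack}}$ takes its values in $\Prop$,
this proves that $p$ is related to itself. By the free theorem, so is
$\kw{zip}_i\,B\,\Prop\,p$.

By elimination of $\PR{\kw{fam}}$ into $\Prop$, any two related elements of
$\kw{fam}$ admit a family of relations between their first projections that
respects the other two. Here we obtain
$X_R:\forall b\,b'.\,b=b'\to A\to A\to\Prop$ such that each
$X_R\,b\,b\,\kw{refl}$ respects $e_b$ and $n$. Let $Q\,b$ be its image.
\end{proof}

Recall that \emph{unique choice} passes from $\forall b.\,\exists!a.\,Q\,b\,a$
to $\exists f.\,\forall b.\,Q\,b\,(f\,b)$.

\begin{cor}
Over \cic with \Ext and unique choice, the scheme $\PR T\,t\,t$, for all $t$
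and $T$ as in Theorem~\ref{thm:main}, is equivalent to \AC. Over $\cic+\Ext$,
this scheme implies the excluded middle.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, suppose that
$\forall b.\,\inh{C\,b}$. Apply Theorem~\ref{thm:choice} and unique choice to
the dependent sum $A=\Sigma b.\,C\,b$, with $P\,b\,a=(\pi_1a=b)$. Transporting
the second components along these equalities gives $\inh{\forall b.\,C\,b}$.
The last claim follows from Diaconescu's theorem: relational choice and
extensionality of predicates imply the excluded middle~\cite{Diaconescu,Stdlib}.
\end{proof}

\subsection{Two free theorems that fail}

A kind can fail to be positive in two ways: it has a basic domain that is not
flat, or it has a sort as a domain. Each of the next two types fails to be
positive because of a single kind, that of $o$ in $T_1$ and that of $F$ in
$T_2$:
\begin{align*}
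T_1={}&\forall W:\Prop.\;\big(\forall(B:\Set_1)(o:B\to\Prop)(c:\Prop\to B).\\
&\qquad(\forall X.\,X\to o\,(c\,X))\to(\forall X.\,o\,(c\,X)\to X)\to W\big)
\to W,\\[1ex]
T_2={}&\forall(\varphi:\Prop)(\gamma:\Set_1).\;
(\varphi\to\gamma)\to H\to\gamma,\quad\text{where}\\
H={}&\forall(\alpha\,\beta:\Set_1)(F:\Set_1\to\Prop).\;
(\alpha\to\beta)\to(\beta\to\alpha)\to F\,\alpha\to(F\,\beta\to\gamma)\to\gamma.
\end{align*}
The first is a second-order dependent type. The second has no dependency on
terms: it is a type of $F_\omega$, annotated with sorts. Neither mentions an
inductive type, so the following theorem cannot be avoided by translating
inductive types differently.

\begin{thm}\label{thm:false}
There are closed terms $t_1:T_1$ and $t_2:T_2$ of \cicr with unrestricted large
elimination, and hence of \cic, such that:
\begin{enumerate}
\item \cic proves $\forall h\,h'.\,\neg\PR{T_1}\,h\,h'$, and so refutes the
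free theorem of $t_1$;
\item $\cic+\Ext$ refutes the free theorem of $t_2$.
\end{enumerate}
\end{thm}

\begin{proof}
For the first item, let $B:\Set_1$ be the inductive type with one constructor
$c:\Prop\to B$, and let $o$ be its projection. This gives $t_1$.

For the refutation we use Hurkens' paradox in the following
form~\cite{Hurkens,Spiwack,Stdlib}. If $U:\Prop$, $d:\Prop\to U$ and
$e:U\to\Prop$ satisfy $e\,(d\,V)\leftrightarrow V$ for all $V$, then $\False$
is provable. Assume $\PR{T_1}\,h\,h'$. Take $W=W'=\True$ with the empty
relation, and take both continuations constant. It suffices to show that they
are related. So we must derive $\False$ from related values of $B$, $o$, $c$
and of the two implications, which we call $u$ and $v$. With $\kw I:\True$, put
\begin{align*}
U&=B_R\,(c\,\True)\,(c'\,\True),\\
d\,V&=c_R\,\True\,\True\,(\lambda x\,x'.\,V),\\
e\,r&=o_R\,(c\,\True)\,(c'\,\True)\,r\,(u\,\True\,\kw I)\,(u'\,\True\,\kw I).
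\end{align*}
Instantiated at the relation $\lambda x\,x'.\,V$, the terms $u_R$ and $v_R$
prove $V\to e\,(d\,V)$ and $e\,(d\,V)\to V$. The paradox applies.

For the second item, let $\kw{sig}\,G:\Set_1$ be the inductive type of pairs
$(X,q)$ with $X:\Prop$ and $q:G\,X$, where $G:\Prop\to\Prop$ is a parameter.
Put
\[
G_1\,X=(\True=X),\qquad G_2\,X=(\varphi\to X),\qquad
\kw{Sub}\,Y=\forall y_1\,y_2:Y.\;y_1=y_2 .
\]
Eliminating the pair and then the equality shows that every element of
$\kw{sig}\,G_1$ equals $(\True,\kw{refl})$. This gives
$\sigma:\kw{Sub}\,(\kw{sig}\,G_1)$. The type $\kw{sig}\,G_2$ contains
$(\True,\lambda x.\,\kw I)$ and $(\varphi,\lambda x.\,x)$. If they are equal,
the first projection, which is a large elimination, gives $\True=\varphi$. So
we have $\tau:\kw{Sub}\,(\kw{sig}\,G_2)\to\varphi$. Choose constant functions
$i_0$ and $j_0$ between the two types, and let
\[
t_2=\lambda\varphi\,\gamma\,h\,f.\;
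f\,(\kw{sig}\,G_1)\,(\kw{sig}\,G_2)\,\kw{Sub}\,i_0\,j_0\,\sigma\,
(\lambda q.\,h\,(\tau\,q)).
\]

In the free theorem, take $\varphi=\varphi'=\True$ with the empty relation.
Take $\gamma=\gamma'=\Prop$ with $\gamma_R\,V\,V'=\neg(V\wedge V')$. The
functions $h=h'=\lambda x.\,\True$ are vacuously related. Let
\[
f=f'=\lambda\alpha\,\beta\,F\,i\,j\,x\,k.\;
(\alpha=\beta\wedge\kw{Sub}\,\alpha\wedge\forall y.\,k\,y).
\]
We check that $\PR H\,f\,f'$ holds. Suppose that both results hold at related
arguments. We may substitute $\alpha$ for $\beta$ and $\alpha'$ for $\beta'$.
These types are subsingletons, so $i,i',j,j'$ are pointwise identities. Then
$i_R$ and $j_R$ say that $\alpha_R$ and $\beta_R$ contain each other, and \Ext
makes them equal. We can now apply $k_R$ to $x,x',x_R$. This gives
$\neg(k\,x\wedge k'\,x')$, which contradicts the last conjuncts of the two
results.

The free theorem therefore gives $\neg(V\wedge V)$, where
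$V=t_2\,\True\,\Prop\,h\,f$ reduces to
\[
\kw{sig}\,G_1=\kw{sig}\,G_2\;\wedge\;\kw{Sub}\,(\kw{sig}\,G_1)\;\wedge\;
\forall q.\,\True .
\]
But $\varphi$ is $\True$, so \Ext proves $G_1=G_2$, and $V$ holds.
\end{proof}

By Theorem~\ref{thm:thin}, the proposition $T_1$ has no proof in $\cicr(\E)$
when the members of $\E$ are thin. Unrestricted large elimination is thus not
conservative over its thin fragment. Also, the method of
\cite[Section~5.4]{KL}, which proves a proposition unprovable by refuting its
relation, is unsound for \cic in general. By Theorem~\ref{thm:main} and
Lemma~\ref{lem:model}, it is sound for positive propositions.

\section{Related works and discussion}\label{sec:rel}

The calculus \cicr, the relations $\PR\cdot$, the example $\kw{box}_i$ and the
conjecture are due to Keller and Lasson~\cite{KL}. For small definitions they
simulate the large elimination of $\PR I$ by nested case analyses, so their
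proofs stay inside \cicr. The proofs given by Theorem~\ref{thm:thin} live in
$\cic[\E]$, which we have shown to be sound; we do not claim that it is
conservative over \cic. Those of Theorem~\ref{thm:main} need only standard
axioms. We have not treated mutual or nested definitions, nor non-uniform
parameters.

The translation $\TR\cdot$ is that of Bernardy, Jansson and
Paterson~\cite{BJP}, and Theorem~\ref{thm:main} rests on their abstraction
theorem. The closest result we know is the AnyRel translation of Anand and
Morrisett~\cite{AM}. It applies to a large fragment of \coq without refinement
or axioms, and has relations in $\Prop$ for the sorts $\Prop$ and $\Type_0$.
Theorem~\ref{thm:main} reaches every universe, and Theorems~\ref{thm:choice}
and~\ref{thm:false} show that both choice and a condition on types are needed
from the next universe on.

Sterling and Harper~\cite{SH} adopt proof-relevant relations for strong sums,
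observing that no relation classifies relations. This obstruction to the usual
construction is the idea behind the second item of Theorem~\ref{thm:thin} and
behind $T_1$. Our results determine when it makes a free theorem false, and
show that at positive types it does not. Booij, Escard\'o, Lumsdaine and
Shulman~\cite{BELS} derive classical principles from violations of
parametricity. In Theorem~\ref{thm:choice}, a choice principle follows instead
from an instance of parametricity.

Several of our tools are standard. Recursion over deterministic rule sets comes
from Aczel~\cite{Aczel}, and Dybjer~\cite{Dybjer} used it to interpret
inductive families. The first condition of Lemma~\ref{lem:criteria} is a case
of the forced arguments of Brady, McBride and McKinna~\cite{BMM}. Vytiniotis
and Weirich~\cite{VW} study parametricity for type representations in an
extension of $F_\omega$. The reading of choice as the commutation of products
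with $\inh\cdot$ can be found in~\cite[Section~3.8]{HoTT}.

\section{Conclusion}

Relations in $\Prop$ are compatible with large elimination at all types exactly
when the relations stored by the translated constructors can be recovered from
their indices. Beyond this class of definitions, the abstraction theorem still
holds at positive types for every term of \cic, and there it has the strength
of the axiom of choice.

Two questions remain. Positivity is only a sufficient condition, and we have no
exact description of the types at which every term of \cic satisfies its free
theorem. We also do not know how much choice is needed for second-order types
alone, since the type of $\kw{zip}_i$ involves a family of types.

\begin{thebibliography}{99}
\small

\bibitem{Aczel} P.~Aczel. An introduction to inductive definitions. In
\emph{Handbook of Mathematical Logic}, North-Holland, 1977.

\bibitem{AM} A.~Anand and G.~Morrisett. Revisiting parametricity: inductives
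and uniformity of propositions. arXiv:1705.01163, 2017.

\bibitem{BJP} J.-P.~Bernardy, P.~Jansson and R.~Paterson. Proofs for free:
parametricity for dependent types. \emph{J. Funct. Program.} 22(2):107--152,
2012.

\bibitem{BELS} A.~B.~Booij, M.~H.~Escard\'o, P.~L.~Lumsdaine and M.~Shulman.
Parametricity, automorphisms of the universe, and excluded middle.
arXiv:1701.05617, 2017.

\bibitem{BMM} E.~Brady, C.~McBride and J.~McKinna. Inductive families need not
store their indices. In \emph{TYPES 2003}, LNCS 3085, 2004.

\bibitem{Diaconescu} R.~Diaconescu. Axiom of choice and complementation.
\emph{Proc. Amer. Math. Soc.} 51:176--178, 1975.

\bibitem{Dybjer} P.~Dybjer. Inductive sets and families in Martin-L\"of's type
theory and their set-theoretic semantics. In \emph{Logical Frameworks},
Cambridge University Press, 1991.

\bibitem{Gimenez} E.~Gim\'enez. Codifying guarded definitions with recursive
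schemes. In \emph{TYPES 1994}, LNCS 996, 1995.

\bibitem{Hurkens} A.~J.~C.~Hurkens. A simplification of Girard's paradox. In
\emph{TLCA 1995}, LNCS 902, 1995.

\bibitem{KL} C.~Keller and M.~Lasson. Parametricity in an impredicative sort.
In \emph{CSL 2012}, LIPIcs 16, 2012. arXiv:1209.6336.

\bibitem{LW} G.~Lee and B.~Werner. Proof-irrelevant model of CC with
predicative induction and judgmental equality. \emph{Log. Methods Comput. Sci.}
7(4:05), 2011.

\bibitem{Reynolds} J.~C.~Reynolds. Types, abstraction and parametric
polymorphism. In \emph{Information Processing 83}, 513--523, 1983.

\bibitem{Stdlib} The Rocq standard library, modules \texttt{Logic.Diaconescu}
and \texttt{Logic.Hurkens}.

\bibitem{Spiwack} A.~Spiwack. Notes on axiomatising Hurkens's paradox.
arXiv:1507.04577, 2015.

\bibitem{SH} J.~Sterling and R.~Harper. Logical relations as types:
proof-relevant parametricity for program modules. \emph{J. ACM} 68(6), 2021.

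\bibitem{TS} A.~Timany and M.~Sozeau. Consistency of the predicative calculus
of cumulative inductive constructions (pCuIC). arXiv:1710.03912, 2017.

\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type Theory:
Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\bibitem{VW} D.~Vytiniotis and S.~Weirich. Parametricity, type equality, and
higher-order polymorphism. \emph{J. Funct. Program.} 20(2):175--210, 2010.

\bibitem{Wadler} P.~Wadler. Theorems for free! In \emph{FPCA 1989}, 347--359,
1989.

\end{thebibliography}
\end{document}
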